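# PERIODIC ORBIT DEGENERACIES AND SPECTRAL FLUCTUATIONS IN QUANTUM IDEAL GASES

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an ideal gas of $D$ particles with single particle energies $n^\alpha$, $\alpha=k/(k-1)$, the periodic orbits are governed by sums of $k$-th powers. Eckhardt predicted that their degeneracies influence the two point correlation function, and left the effect open. We determine it rigorously for all three statistics, for every $D\ge4$ when $\alpha=3/2$ and for sufficiently large $D$ when $k\ge4$. At short times the form factor is enhanced by the mean degeneracy. At times of order one it breaks up into delta peaks with Gauss sum weights, so that the smoothed pair correlation function is almost periodic, with amplitude $E^{D-2}$. For every $k\ge3$ and $D>k$, the number variance exceeds the Poisson value well before saturation. For $\alpha=3/2$ the mean square fluctuation of the smoothed staircase has a transition at $D=4$, where it grows like $E^2\log E$.

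## 1. Introduction

Semiclassical theory makes two predictions for an integrable system with $D$ degrees of freedom. On short scales its levels should resemble a Poisson process (Berry and Tabor 1977). On long scales the fluctuations of the staircase should saturate, with a mean square of order $\hbar^{1-D}$ (Berry 1985). Both predictions assume that orbits unrelated by symmetry have different actions. Rigorous tests mostly concern quadratic spectra, such as boxes (Kim et al. 2026) or the Sutherland model (Lutsko 2026).

Ideal gases provide a family where this assumption fails for an arithmetic reason. Their levels are
$$n_1^\alpha+\dots+n_D^\alpha,\qquad n_i\ge1 .$$
The $n_i$ are unrestricted for Maxwell–Boltzmann statistics, nondecreasing for bosons and strictly increasing for fermions. Eckhardt (1998) noted that the orbit lengths involve the conjugate exponent $\alpha/(\alpha-1)$, so that $\alpha=3/2$ leads to sums of cubes. Following Biswas et al. (1991), he argued that the form factor should be raised by the mean degeneracy. He found no effect numerically and posed the problem.

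The closest rigorous work concerns a single particle. Costin and Huang (2009) derived the duality between conjugate exponents for $\sum e^{-sn^\alpha}$, and its blow-up at individual points of the imaginary axis for $\alpha=k/(k-1)$. The large size of $\sum e^{2\pi i(n/3)^{3/2}}$ is also a known example in van der Corput's method (Vandehey 2014). The single particle singularities below are therefore not new, but we need them with uniform error terms. For many particles, the leading term of the level count in a fixed window is known (Poulias 2021). To our knowledge, the asymptotics of the fluctuations have not been determined before.

Throughout, $k\ge3$ is an integer, $\alpha=k/(k-1)$ and $D\ge2$. Let $\Delta(E)$ be the staircase minus its full Weyl expansion, and let $\langle\cdot\rangle_X$ be the average over $0\le E\le X$. Without degeneracies one would expect $\langle\Delta^2\rangle_X\asymp X^{(D-1)/\alpha}$. We prove that this fails for every $D\ge k+1$. Exact asymptotics for smoothed quantities are obtained when $2D\ge p_k$, where
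$$p_3=8,\qquad p_k=1+\min\{2^k,\,k(k+1)\}\quad(k\ge4).$$

Section 2 treats the partition function at complex temperature, and section 3 brings in the mean values from Waring's problem. Section 4 contains the four theorems and ends with what remains open.

We write $e(x)=e^{2\pi ix}$, and put $\kappa=1$ for Maxwell–Boltzmann statistics and $\kappa=1/D!$ otherwise. The letter $\eta$ denotes a small positive constant that may change between formulas, and $\varepsilon>0$ is arbitrarily small. Implied constants may depend on $k$, $D$, $\varepsilon$ and on test functions.

## 2. The partition function at complex temperature

### 2.1 Mean and fluctuating parts

Let $Z(s)=\sum_{n\ge1}e^{-sn^\alpha}$, where $s=\beta+2\pi it$ and $\beta>0$ is small. The $D$-particle partition function is $Z^D$ for Maxwell–Boltzmann statistics. For bosons and fermions it obeys
$$Z_D(s)=\frac1D\sum_{\ell=1}^D(\pm1)^{\ell+1}Z(\ell s)Z_{D-\ell}(s),\qquad Z_0=1$$
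(Borrmann and Franke 1993). In every case $Z_D$ is a polynomial in $Z(s),\dots,Z(Ds)$. It consists of $\kappa Z(s)^D$ and of exchange terms with at most $D-1$ factors.

In this polynomial replace $Z$ by its classical small-$s$ expansion
$$W(s)=\Gamma(1+1/\alpha)\,s^{-1/\alpha}+\sum_{j=0}^{D}\zeta(-j\alpha)\frac{(-s)^j}{j!},$$
and keep only the negative powers of $s$. Call the result $W_D(s)=\sum_{\gamma>0}b_\gamma s^{-\gamma}$. If $N(E)$ counts the levels up to $E$, we define
$$\Delta(E)=N(E)-\sum_{\gamma>0}\frac{b_\gamma E^\gamma}{\Gamma(\gamma+1)}\quad(E\ge0),\qquad R(s)=Z_D(s)-W_D(s),$$
with $\Delta=0$ for $E<0$. The Laplace transform of $\Delta$ is $R(s)/s$, so
$$\int_0^\infty\Delta(E)^2e^{-2\beta E}\,dE=\int_{-\infty}^\infty|R(s)/s|^2\,dt. \tag{1}$$
The form factor at energies of order $1/\beta$ is $K_\beta(t)=|R(\beta+2\pi it)|^2$. Since $R(\bar s)=\overline{R(s)}$, we usually take $t>0$.

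### 2.2 The inversion formula

Let $\Sigma$ be the sector $\frac\pi2-\frac\pi{2k}\le\arg s<\frac\pi2$. For $s\in\Sigma$ put $\tau=s/2\pi i$ and
$$w=w(\tau)=\frac1{k(\alpha\tau)^{k-1}}=x+iy,\qquad \Theta(w)=\sum_{m\ge1}m^{k/2-1}e(wm^k),$$
$$Y(s)=\sqrt{k(k-1)}\,(-iw)^{1/2}\,\Theta(w).$$
Here $y>0$, and $Y$ is the periodic orbit sum of one particle. Set $Y(\bar s)=\overline{Y(s)}$, and $Y=0$ in the rest of the half plane.

**Lemma 1.** *Uniformly for $\operatorname{Re}s>0$,*
$$Z(s)=W(s)+Y(s)+O(|s|^D+e^{-2\pi y})\quad(|s|\le1),\qquad Z(s)=Y(s)+O(|s|^\varepsilon)\quad(|s|\ge1).$$
*The term $e^{-2\pi y}$ is present only in $\Sigma$ and its mirror image.*

*Proof.* Move the contour in $Z(s)=\frac1{2\pi i}\int_{(2)}\Gamma(z)\zeta(\alpha z)s^{-z}dz$ to $\operatorname{Re}z=-\sigma$, with $\sigma>0$ irrational. The residues give the terms of $W$ with $j<\sigma$. By the functional equation, the remaining integral is
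$$\frac1{2\pi i}\int_{(\sigma)}H(v)\,\zeta(1+\alpha v)\,s^v\,dv,\qquad H(v)=(2\pi)^{-\alpha v}\,\frac{\sin(\pi\alpha v/2)}{\sin\pi v}\,\frac{\Gamma(1+\alpha v)}{\Gamma(1+v)}.$$
Put $\lambda=\alpha-1=1/(k-1)$. Since $H(v)\ll(1+|v|)^{\lambda\sigma}e^{-\pi|\operatorname{Im}v|/2}$, the integral is $O(|s|^\sigma)$ outside the two sectors.

For $s\in\Sigma$ let $u=-2\pi iw$. Then $-\pi/2<\arg u\le0$ and
$$u^{-\lambda}=(2\pi)^{-\alpha}\alpha^\alpha\lambda^{-\lambda}e^{i\pi(\alpha/2-1)}s.$$
As $\operatorname{Im}v\to-\infty$, the quotient of sines equals $e^{i\pi(\alpha/2-1)v}$ up to an exponentially small relative error. Stirling's series therefore gives, for any $J$,
$$H(v)s^v=\sum_{l=0}^{J-1}d_l\,\Gamma(\tfrac12-l+\lambda v)\,u^{-\lambda v}+O\big(|s|^\sigma(1+|v|)^{\lambda\sigma-J}\big),\qquad d_0=\sqrt{\alpha/2\pi}.$$
This also holds as $\operatorname{Im}v\to+\infty$, where every term decays exponentially.

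For $J>\lambda\sigma+1$ the error contributes $O(|s|^\sigma)$. Expanding the zeta function, the $l$-th term contributes
$$\frac{d_l}{\lambda}\sum_{m\ge1}\frac{\xi_m^{1/2-l}}{m}\Big(e^{-\xi_m}-\sum_{0\le j<l-1/2-\lambda\sigma}\frac{(-\xi_m)^j}{j!}\Big),\qquad \xi_m=um^k .$$
For $l=0$ this is $Y(s)$.

If $|s|\le1$, take $D<\sigma<D+1$. For $l\ge1$ the exponentials sum to $O(e^{-2\pi y})$, and the subtracted powers sum to $O(|u|^{-\lambda\sigma})=O(|s|^\sigma)$.

If $|s|\ge1$, take $\sigma<\min(\varepsilon,\frac12)$ and $J=2$. The term $l=1$ is $\ll\sum_m m^{-1}\min(|\xi_m|^{1/2},|\xi_m|^{-1/2})\ll1$. ∎

### 2.3 Peaks on the imaginary axis

Two scales will recur:
$$M=\beta^{-1/\alpha},\qquad P=t\beta^{-1/k},\qquad\text{so that }\ t/\beta=PM .$$
They are the effective lengths of the sums $Z$ and $\Theta$. In $\Sigma$ one has $|w|\asymp t^{1-k}$ and $y\asymp P^{-k}$. The trivial estimate $\Theta\ll y^{-1/2}e^{-\pi y}$ gives
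$$Y(s)\ll(t/\beta)^{1/2}e^{-\eta P^{-k}}. \tag{2}$$
When $\beta/t$ is small, and in particular when $P\ge1$, the identity $w'(\tau)=-(\alpha\tau)^{-k}$ gives
$$x=w(t)+O(P^{-k}\beta/t),\qquad 2\pi y\sim\beta(\alpha t)^{-k},\qquad dx/dt\sim-(\alpha t)^{-k}. \tag{3}$$

For each positive rational $r=a/q$ in lowest terms, define
$$t_r=\frac{(kr)^{-1/(k-1)}}{\alpha},\qquad c_r=e(-\tfrac18)\sqrt{\frac{\pi t_r}{k}}\;\frac{S(q,a)}q,\qquad S(q,a)=\sum_{m=1}^qe(am^k/q),$$
and put $s_r=2\pi it_r$. Thus $w(t_r)=r$. For $\alpha=3/2$ one has $t_r=2/\sqrt{27r}$. We call the intervals $|t\mp t_r|\le Q\beta$ with $q\le Q$ the *$Q$-peaks*.

Consider a $Q$-peak with $P\ge1$, and let $z=-2\pi i(w-r)$. Split $\Theta$ into residue classes modulo $q$ and compare each with an integral. The function $\xi^{k/2-1}e^{-z\xi^k}$ has total variation $O_Q(P^{k/2-1})$, so
$$\Theta(w)=\frac{S(q,a)}q\,\frac{\sqrt\pi}{k\sqrt z}+O_Q(P^{k/2-1}).$$
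Also $z=(k-1)(r/t_r)(s-s_r)(1+O_Q(\beta/t))$. Hence
$$Y(s)=c_r(s-s_r)^{-1/2}+O_Q\big((t/\beta)^{1/2}P^{-1}\big). \tag{4}$$

Now insert Lemma 1 into the polynomial $Z_D$. For $P\ge1$ we obtain
$$R=\kappa Y^D+O\big(\Lambda(\Lambda+B)^{D-1}\big),\qquad \Lambda=t^{-1/\alpha}+t^\varepsilon,\quad B=\sum_{\ell=1}^D|Y(\ell s)|. \tag{5}$$

For $P\le1$, the terms built from $W$ and the error $O(|s|^D)$ add up to $W_D+O(1)$. Every other term contains a factor $e^{-\eta P^{-k}}$, which absorbs negative powers of $P$. In $\Sigma$ we have $W\ll P^{-1/\alpha}M^{1/k}$. Therefore
$$R=\kappa Y^D+O\big(1+M^{(D-1)/2+1/k}e^{-\eta P^{-k}}\big)\ll1+M^{D/2}e^{-\eta P^{-k}}. \tag{6}$$

Finally, let $P\ge1$ with $t$ bounded. Then $\Lambda\ll M^{1/k}$, so (2) and (5) give $R\ll(t/\beta)^{D/2}$. On a $Q$-peak, (4) gives
$$R(s)=\kappa c_r^D(s-s_r)^{-D/2}+O_Q\big((t/\beta)^{D/2}(P^{-1}+M^{1/k-1/2})\big). \tag{7}$$

## 3. Connection to Waring's problem

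### 3.1 Mean values of Weyl sums

Let $h_U(x)=\sum_{m\le U}e(xm^k)$. We use the following standard facts (Vaughan 1997, chapters 2 and 4), in which $(a,q)=1$. First, $S(q,a)\ll q^{1-1/k}$. Second, if $|qx-a|\le U^{1-k}/2k$, then
$$h_U(x)\ll q^{-1/k}\min\big(U,|x-a/q|^{-1/k}\big)+q^{1/2+\varepsilon}. \tag{8}$$
Third, if $|qx-a|\le1/q$, Weyl's inequality states that $h_U(x)\ll U^{1+\varepsilon}(q^{-1}+U^{-1}+qU^{-k})^{2^{1-k}}$. Fourth, Hua's lemma states that $\int_0^1|h_U|^{2^j}dx\ll U^{2^j-j+\varepsilon}$ for $1\le j\le k$.

Let $\mathfrak n(Q,d)$ be the set of $x\in[0,1]$ whose distance from every fraction with denominator at most $Q$ exceeds $d$.

**Lemma 2.** *If $p\ge p_k$, then $\int_0^1|h_U|^pdx\ll U^{p-k}$ and*
$$\lim_{Q\to\infty}\limsup_{U\to\infty}\ U^{k-p}\int_{\mathfrak n(Q,QU^{-k})}|h_U|^p\,dx=0 .$$

*Proof.* Take as major arcs the sets $|qx-a|\le U^{1-k}/2k$ with $q\le U$. Since $p>2k$, (8) bounds their contribution by $O(U^{p-k})$. It bounds their part inside $\mathfrak n(Q,QU^{-k})$ by $O(U^{p-k}(Q^{2-p/k}+o(1)))$.

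It remains to show that the minor arcs contribute $o(U^{p-k})$. As $|h_U|\le U$, we may take $p=p_k$. For $k=3$ this is the theorem of Vaughan (1986) that the eighth moment over the minor arcs is $O(U^5(\log U)^{-\eta})$. For $k\ge4$, the moment of order $p_k-1$ is $O(U^{p_k-1-k+\varepsilon})$. This is Hua's lemma or the bound $\int_0^1|h_U|^{k(k+1)}dx\ll U^{k^2+\varepsilon}$, which follows from Bourgain et al. (2016). Weyl's inequality saves a power of $U$ in the remaining factor. ∎

### 3.2 Concentration on the peaks

On an interval $T\le t\le2T$ we write $P=T\beta^{-1/k}$. For $P\ge1$, partial summation gives
$$|\Theta(x+iy)|\ll\int_1^\infty|h_U(x)|\,U^{k/2-2}e^{-\eta(U/P)^k}dU. \tag{9}$$
The right side depends only on $x$ modulo one.

**Lemma 3.** *Let $\nu\in\{1,2\}$, $p=\nu D\ge p_k$ and $P\ge1$. Then*
$$\int_T^{2T}|R|^\nu dt\ll\mathcal M(T):=\beta^{1-p/2}\,T^{p/2}(1+T^{1-k}).$$
*If the $Q$-peaks are removed, the bound gains a factor that tends to zero when first $\beta\to0$ and $P\to\infty$, and then $Q\to\infty$.*

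*Proof.* By Minkowski's inequality and Lemma 2, the $p$-th power of the right side of (9) has integral $O(P^{kp/2-k})$ over a period. By (3), $x$ covers $O(1+T^{1-k})$ periods and $dt\asymp T^k|dx|$. Multiplying by $|w|^{p/2}$ gives $\int_T^{2T}|Y|^pdt\ll\mathcal M(T)$. The same bound holds for $B$.

Off the $Q$-peaks, (3) shows that $x$ lies in $\mathfrak n(Q,\eta QP^{-k})$ modulo one, once $Q$ is large and $P$ is large in terms of $Q$. The fraction $0/1$ is avoided because $x\asymp T^{1-k}\ge P^{1-k}$.

Fix a small $\theta>0$. In Minkowski's inequality, the values of $U$ outside $[\theta P,P/\theta]$ contribute a fraction $O(\theta^{k/2-k/p})$ of the bound. For the other $U$, the second part of Lemma 2 applies with $\eta\theta^kQ$ in place of $Q$. Letting $\theta\to0$ last proves the gain for $|Y|^p$.

It remains to treat the error in (5). For $T\le1$ we have $\mathcal M(T)/T\ge M^{p/2}P^{p/2-k}\ge M^{p/2}$ and $\Lambda\ll M^{1/k}$. For $T\ge1$ we have $\mathcal M(T)/T\ge(T/\beta)^{p/2-1}$ and $\Lambda\ll T^\varepsilon$. In both cases $\int_T^{2T}\Lambda^pdt\ll\beta^\eta\mathcal M(T)$. Hölder's inequality then gives $\int_T^{2T}|R-\kappa Y^D|^\nu dt\ll\beta^\eta\mathcal M(T)$. ∎

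Let $\omega(t)\ge0$ be a weight bounded by $\omega_T$ on $T\le|t|\le2T$, uniformly in $\beta$. Suppose that $\sum_T\omega_TT^{p/2}(1+T^{1-k})$ converges when $T$ runs over the powers of two. Lemma 3 and dominated convergence in $T$ give
$$\lim_{Q\to\infty}\limsup_{\beta\to0}\ \beta^{p/2-1}\int_\Omega\omega\,|R|^\nu dt=0. \tag{10}$$
Here $\Omega$ consists of the times $|t|\ge\beta^{1/k}$ outside the $Q$-peaks with $1/Q\le t_r\le Q$. The shorter times are covered by (6):
$$\int_{|t|\le\beta^{1/k}}|R|^\nu dt=o(\beta^{1-p/2}),\qquad \int_{|t|\le\beta^{1/k}}|R/s|^2dt\ll\beta^{-1}+\beta^{1-D+(D-k-1)/k}. \tag{11}$$

We also need to sum the peak weights. For given $q$ there are $O(qT^{1-k})$ numerators with $t_r\asymp T$, and there are none unless $q\gg T^{k-1}$. Since $c_r\ll t_r^{1/2}q^{-1/k}$, for any $p>2k$ we have
$$\sum_{T\le t_r\le2T}|c_r|^p\ll\begin{cases}T^{p/2+1-k},&T\le1,\\ T^{k-1-p(k-2)/2k},&T\ge1.\end{cases} \tag{12}$$
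This proves the convergence of all series over $r$ below. The bound for $S(q,a)$ also gives, for $D>k$, the convergence of the singular series
$$\mathfrak S_D=\sum_{q\ge1}\ \sum_{\substack{1\le a\le q\\(a,q)=1}}|S(q,a)/q|^{2D}\ \ge1 .$$

## 4. Form factor and pair correlations

### 4.1 The form factor

Define $I_D$ by
$$I_D\beta^{1-D}=\int|s|^{-D}dt=\Gamma(D/2)^{-2}\int_0^\infty E^{D-2}e^{-2\beta E}dE. \tag{13}$$

**Theorem 1.** *Let $2D\ge p_k$ and $\beta\to0$.*

*(a) For every continuous $g$ of compact support,*
$$\beta^{D-1}\int K_\beta(t)g(t)\,dt\ \longrightarrow\ \kappa^2I_D\sum_r|c_r|^{2D}\big(g(t_r)+g(-t_r)\big).$$

*(b) If $T\to0$ and $T\beta^{-1/k}\to\infty$, then for every positive continuous $g$ on $[1,2]$,*
$$\int_T^{2T}K_\beta(t)\,g(t/T)\,dt\ \sim\ \kappa^2I_D\,\mathfrak S_D\,(\pi/k)^D\alpha^{-k}\,\beta^{1-D}\int_T^{2T}t^{D-k}g(t/T)\,dt .$$

*Proof.* Fix $Q$. Distinct fractions with $q\le Q$ differ by at least $Q^{-2}$, so the $Q$-peaks are disjoint for large $P$. By (7), the integral of $K_\beta$ over one of them is
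$$\beta^{1-D}\Big(\kappa^2|c_r|^{2D}\big(I_D+O(Q^{1-D})\big)+o(t_r^D)\Big).$$
Part (a) follows from (10), (11) and (12) on letting $Q\to\infty$.

For (b), fix $q$ and the class of $a$ modulo $q$. Then $r=w(t_r)$ runs through a translate of the integers. Hence the $t_r$ have asymptotic density $|w'(t)|=(\alpha t)^{-k}$ in $[T,2T]$. Summing over the peaks gives the formula with $\mathfrak S_D$ truncated at $Q$. Lemma 3 controls the rest as $Q\to\infty$. ∎

For uncorrelated levels the form factor would be of order $Z_D(2\beta)\asymp M^D$. The average in (b) is larger by a factor of order $P^{D-k}$. This is the mean degeneracy, since about $P^D$ orbits share about $P^k$ lengths. Eckhardt's enhancement is thus confirmed, with an exact constant, for $E^{-1/k}\ll t\ll1$.

It does not continue to the Heisenberg time $E^{D/\alpha-1}$. At $t\asymp1$ the form factor is concentrated on the peaks. By (12), the dyadic averages of the limit measure in (a) then decay at least like $t^{-(D-k)(k-2)/k}$.

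### 4.2 Density of states and pair correlations

Let $f$ be real, smooth and compactly supported, and put $\hat f(t)=\int f(v)e(-tv)\,dv$. The smoothed fluctuations of the density of states and of the staircase are
$$\rho_f(E)=\int f(E-v)\,d\Delta(v),\qquad \Delta_f(E)=\int f(E-v)\Delta(v)\,dv .$$
Define
$$A_D=\frac{2\kappa^2}{(D-1)\Gamma(D/2)^2},\qquad C_k=\frac{A_{k+1}\,\mathfrak S_{k+1}\,(\pi/k)^{k+1}}{4\pi^2k\,\alpha^{k}},$$
where $\kappa$ in $C_k$ is taken for $D=k+1$. In particular $C_3=4\pi^2\kappa^2\mathfrak S_4/3^9$.

**Theorem 2.**

*(a) If $D\ge p_k$, then as $E\to\infty$,*
$$\rho_f(E)=E^{D/2-1}\Big(\frac{2\kappa}{\Gamma(D/2)}\operatorname{Re}\sum_rc_r^D\hat f(t_r)\,e(t_rE)+o(1)\Big).$$

*(b) If $2D\ge p_k$, then for each fixed $\delta$,*
$$\big\langle\rho_f(E+\delta)\rho_f(E)\big\rangle_X=X^{D-2}\Big(A_D\sum_r|c_r|^{2D}|\hat f(t_r)|^2\cos2\pi t_r\delta+o(1)\Big).$$

*(c) If $2D\ge p_k$ and $D>k+1$, then*
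$$\langle\Delta_f^2\rangle_X=X^{D-2}\Big(A_D\sum_r\frac{|c_r|^{2D}|\hat f(t_r)|^2}{(2\pi t_r)^2}+o(1)\Big).$$

*(d) If $\alpha=3/2$ and $D=4$, then $\langle\Delta_f^2\rangle_X=\big(C_3\hat f(0)^2+o(1)\big)X^2\log X$.*

*Proof.* Let $F(s)=\int f(v)e^{-sv}dv$. It decays rapidly in $t$, uniformly in $\beta$, and tends to $\hat f(t)$ as $\beta\to0$. The Laplace transforms of $\rho_f$ and $\Delta_f$ are $FR$ and $FR/s$.

For (a), take $\beta=1/E$ in $\rho_f(E)=\int F(s)R(s)e^{sE}dt$. By (10) and (11) with $\nu=1$, only the peaks matter. By (7), the peak at $t_r$ contributes
$$E^{D/2-1}\Big(\kappa c_r^D\hat f(t_r)e(t_rE)\big(\Gamma(D/2)^{-1}+O(Q^{1-D/2})\big)+o(1)\Big).$$
Add the conjugate peaks and let $Q\to\infty$, using (12).

For the other parts we use Karamata's Tauberian theorem. It says that if $\phi\ge0$, $b\ge0$ and
$$\int_0^\infty\phi\,e^{-2\beta E}dE=(C+o(1))\int_0^\infty E^be^{-2\beta E}dE,$$
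then $\langle\phi\rangle_X=(C+o(1))X^b/(b+1)$. The same holds with a factor $\log(1/\beta)$ in the hypothesis and $\log X$ in the conclusion.

By Plancherel's theorem, $\int\rho_f^2e^{-2\beta E}dE=\int|F|^2K_\beta\,dt$. The proof of Theorem 1(a) applies with the weight $|F|^2$. Together with (13) this gives (b) for $\delta=0$. Polarization, applied to $f$ and $f(\cdot+\delta)$, gives general $\delta$.

Part (c) follows in the same way with the weight $|F/s|^2$. This weight is admissible in (10) and (11) because $D>k+1$.

For (d), fix a large $L$ and apply Theorem 1(b) to the dyadic intervals between $L\beta^{1/3}$ and $1/L$. By Lemma 3 and (11), all other times contribute $O_L(\beta^{-3})$. Letting $L\to\infty$ after $\beta\to0$, we find
$$\int|F/s|^2K_\beta\,dt=\Big(\frac{2\kappa^2I_4\mathfrak S_4(\pi/3)^4}{4\pi^2\alpha^3}\,\hat f(0)^2+o(1)\Big)\beta^{-3}\cdot\tfrac13\log\frac1\beta .$$
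Karamata's theorem gives (d). ∎

In (a) the normalized fluctuations stay bounded, so they are not Gaussian. Part (d) is an analogue of the $X\log X$ law of Jarník (1940) for sums of three squares. Formally setting $k=2$ and $\kappa=1$ in $C_k$ gives his constant $4\pi^2/21\zeta(3)$ divided by $8^2$, as expected for one octant.

### 4.3 Lower bounds without smoothing

The next result needs no mean value theorem, so it holds for every $D\ge k+1$.

**Theorem 3.** *As $X\to\infty$,*
$$\langle\Delta^2\rangle_X\ge(1-o(1))\,X^{D-2}\times\begin{cases}C_k\log X,&D=k+1,\\[2pt] A_D\sum_r|c_r|^{2D}(2\pi t_r)^{-2},&D>k+1.\end{cases}$$
*For $D\ge k+1$ and large $X$, uniformly in $0<\delta\le1$,*
$$\big\langle(\Delta(E+\delta)-\Delta(E))^2\big\rangle_X\gg\delta^2X^{D-2}. \tag{14}$$

*Proof.* Let $g$ be real, smooth and compactly supported in $(0,1)$. Put $g^*(z)=\int g(v)e^{zv}dv$ and $\beta=1/X$. Fix $Q$, and consider the fractions $r$ with $q\le Q$ and $X^{-1/k}\log X\le t_r\le Q$. By Parseval's formula,
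$$\int\Delta(E)\,g(E/X)\,e(-t_rE)\,dE=X\int\frac{R(s)}s\,g^*\big(X(s-s_r)\big)\,dt .$$

The function $g^*$ decays rapidly on $\operatorname{Re}z=1$, and $R/s\ll X^{D+1}$. Hence the range $|t-t_r|>t_r/2$ is negligible. On the remaining range $R\ll(t_rX)^{D/2}$, and (7) applies on $|t-t_r|\le Q'\beta$ for any fixed $Q'\ge Q$. By dominated convergence the integral equals, uniformly in $r$,
$$\frac{\kappa X^{D/2}}{s_r\Gamma(D/2)}\Big(c_r^D\int g(v)v^{D/2-1}dv+o(t_r^{D/2})\Big). \tag{15}$$

The frequencies $\pm t_r$ are separated by $\gg_QX^{-1}(\log X)^k$. So the Gram matrix of the functions $g(E/X)e(\pm t_rE)$ has diagonal entries $X\int g^2$ and off-diagonal row sums $o(X)$. Bessel's inequality therefore holds up to a factor $1+o(1)$, and gives
$$\langle\Delta^2\rangle_X\ge(1-o(1))\,X^{D-2}\,\frac{2\kappa^2\big(\int g\,v^{D/2-1}dv\big)^2}{\Gamma(D/2)^2\int g^2\,dv}\ \sum_r\frac{|c_r|^{2D}+o(t_r^D)}{(2\pi t_r)^2}.$$

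For $D>k+1$ the sum tends to the full series restricted to $q\le Q$ and $t_r\le Q$. For $D=k+1$, the density of the $t_r$ found in Theorem 1(b) shows that it is asymptotic to $(C_k/A_D)\log X$, with $\mathfrak S_D$ truncated at $Q$. Now let $g$ tend to $v^{D/2-1}$ in $L^2(0,1)$, and let $Q\to\infty$.

For (14), the Laplace transform acquires the factor $e^{s\delta}-1$. After division by $\delta$, this factor and its derivative are locally bounded, uniformly in $\delta$. Thus (15) is multiplied by $e(t_r\delta)-1$, and its error by $\delta$. Take $r=1$. Then $c_1\ne0$ and $0<t_1<1$, so $|e(t_1\delta)-1|\gg\delta$. The Cauchy–Schwarz inequality gives (14). ∎

A window of length $\delta$ holds on average $\mathcal L\asymp\delta X^{D/\alpha-1}$ levels, and a Poisson process would have variance $\mathcal L$. By (14), the true variance exceeds this by a factor
$$\gg\delta X^{D/k-1}\asymp\mathcal L\big/N(X)^{(k-2)/(k-1)} .$$
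For $\alpha=3/2$ and any $D\ge4$, the Poisson law thus fails on windows with $\delta\le1$ that hold many more than $N(X)^{1/2}$ levels. Saturation is expected only at $\mathcal L\asymp N(X)^{1-1/D}$.

### 4.4 The case $\alpha=3/2$

For cubes we can show that the threshold $D=4$ is exact, also without smoothing. Put
$$\mu_D(L)=\sum_{m_1^3+\dots+m_D^3=L}(m_1\cdots m_D)^{1/2},\qquad m_i\ge1 .$$

**Theorem 4.** *Let $\alpha=3/2$. For $D=2$ and $D=3$,*
$$\langle\Delta^2\rangle_X\sim\frac{3\cdot2^D\kappa^2}{4\pi^2(2D+1)}\,X^{2(D-1)/3}\sum_{L\ge1}\frac{\mu_D(L)^2}{L^{(2D+1)/3}},$$
*and the series converges. For $D=4$ one has $\langle\Delta^2\rangle_X\ll X^{2+\varepsilon}$.*

*Proof.* We estimate (1) on dyadic intervals $[T,2T]$. Here $P=TM^{1/2}$.

*Long times.* We claim that for $T\ge1$,
$$\int_T^{2T}|Z|^4dt\ll TM^{2+\varepsilon},\qquad\int_T^{2T}|Z|^8dt\ll T^2M^{9/2+\varepsilon}. \tag{16}$$
Theorem 2 of Robert and Sargos (2006) counts near coincidences between sums of two powers. For $\theta\ne0,1$ and $|a_n|\le1$ it gives
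$$\int_0^V\Big|\sum_{U<n\le2U}a_ne(vn^\theta)\Big|^4dv\ll U^\varepsilon(VU^2+U^{4-\theta}).$$

For $T\ge M^{1/2}$, the first bound in (16) follows with $\theta=3/2$, after splitting $Z$ dyadically. For $T\le M^{1/2}$ use $Z=Y+O(T^\varepsilon)$, where $x\asymp T^{-2}$ and $T^2\le P$. The case $\theta=3$ and (9) give $\int|\Theta|^4dx\ll T^{-2}P^{4+\varepsilon}$. Hence $\int_T^{2T}|Y|^4dt\ll T^{-3}P^{4+\varepsilon}\ll TM^{2+\varepsilon}$.

For $T\ge M^{3/2}$, the second bound follows from the first and $Z\ll M$. For $T\le M^{3/2}$, put $P_1=P^{1+\varepsilon}$ and choose $q\le6P_1^2$ with $|qx-a|\le1/6P_1^2$. Apply Weyl's inequality if $q>P_1$, and (8) otherwise. For all $U\le P_1$ this gives
$$h_U(x)\ll P_1^{3/4+\varepsilon}+q^{-1/3}\min\big(P_1,|x-a/q|^{-1/3}\big).$$
Larger $U$ are negligible in (9).

Where the first term dominates, $|Y|^4\ll T^{-4}P^{5+\varepsilon}\ll TM^{5/2+\varepsilon}$, and the fourth moment gives the claim. Where the second dominates, $|x-a/q|\le P_1^{-9/4}$, which is much smaller than $x$. So each $q$ admits $O(qT^{-2})$ numerators. These arcs contribute
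$$\ll T^{-5}P^{4+\varepsilon}\sum_qqT^{-2}q^{-8/3}P_1^5\ll T^2M^{9/2+\varepsilon}$$
to $\int_T^{2T}|Y|^8dt$. This proves (16).

For $t\ge1$ we have $R\ll1+\sum_{\ell\le D}|Z(\ell s)|^D$. By (16) and the Cauchy–Schwarz inequality, these times contribute $O(M^{2+\varepsilon})$ to (1) for $D=2$, and $O(M^{13/4+\varepsilon})$ for $D=3$. Both are $o(M^{D+1/2})$.

For $D=4$ they contribute $O(M^{9/2+\varepsilon})=O(\beta^{-3-\varepsilon})$; for $T>M^{3/2}$ we use the stronger bound $\int_T^{2T}|Z|^8dt\ll TM^{6+\varepsilon}$. Lemma 3 and (11) bound the times $t\le1$ by $O(\beta^{-3}\log(1/\beta))$. Taking $\beta=1/X$ settles $D=4$.

*Short times, $D=2,3$.* Let $\beta^{1/3}\le T\le1$. Hua's lemma and (9) give $\int_T^{2T}|Y|^4dt\ll TM^2P^\varepsilon$. The proof of Lemma 3 gives $\int_T^{2T}|Y|^8dt\ll TM^4P$. By the Cauchy–Schwarz inequality and (5),
$$\int_T^{2T}|R/s|^2dt\ll M^{D+1/2}P^{-1/3}.$$
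Together with (6), this shows that $M^{-D-1/2}$ times (1) is concentrated on compact ranges of $P$ in $(0,\infty)$.

On such a range $R=\kappa Y^D+o(M^{D/2})$, and
$$|Y|^{2D}=(6|w|)^D\sum_{L,L'}\mu_D(L)\mu_D(L')\,e\big((L-L')x\big)\,e^{-2\pi y(L+L')}$$
with absolute and uniform convergence. By (3), $x$ is a constant multiple of $MP^{-2}$ up to $o(1)$. The terms with $L\ne L'$ therefore vanish in the limit, by the Riemann–Lebesgue lemma. So (1) is asymptotic to
$$2\kappa^2\int_0^\infty\frac{2^D}{(\alpha t)^{2D}}\sum_L\mu_D(L)^2e^{-2\beta L(\alpha t)^{-3}}\frac{dt}{4\pi^2t^2}=\frac{2^D\kappa^2}{4\pi^2}\sum_L\frac{\mu_D(L)^2}{L^{(2D+1)/3}}\int_0^\infty E^{2(D-1)/3}e^{-2\beta E}dE,$$
where we substituted $E=L(\alpha t)^{-3}$. The dyadic bounds above show that this is finite, and Karamata's theorem completes the proof. ∎

The same proof treats $\Delta_f$ for $D=2,3$, with an extra factor $\hat f(0)^2$. Table 1 collects the results.

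**Table 1.** Mean square fluctuation of the staircase for $\alpha=3/2$, with $\hat f(0)=1$.

| $D$ | Order expected without degeneracies | Smoothed | Unsmoothed |
|---|---|---|---|
| $2,3$ | $X^{2(D-1)/3}$ | $\sim\mathrm{const}\cdot X^{2(D-1)/3}$ | the same asymptotic |
| $4$ | $X^2$ | $\sim C_3X^2\log X$ | between $(C_3-o(1))X^2\log X$ and $O(X^{2+\varepsilon})$ |
| $\ge5$ | $X^{2(D-1)/3}$ | $\sim\mathrm{const}\cdot X^{D-2}$ | $\gg X^{D-2}$ |

For comparison, the general bound of Iosevich et al. (2002) for smooth convex bodies with nonvanishing curvature would correspond to $X^{8/3}$ when $D=4$.

Three questions are not settled here. We have not proved that the lower bounds of Theorem 3 are asymptotically attained without smoothing. For $k\ge4$ and $k<D<p_k/2$ we have only those lower bounds. Finally, the theorems make no statement on the scale of the mean level spacing. Since (14) forces an excess variance only on windows holding a power of $N(X)$ levels, they are compatible with Poisson statistics on that scale.
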